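# Sharp conditions and two-sided bounds for the current kernel of perfect compressible fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conservation laws of plane-symmetric relativistic flows are generated by a fundamental kernel. Le Floch and LeFloch constructed it for pressure laws that are asymptotically polytropic at vacuum and asymptotically isothermal at large density. We remove both assumptions. For an arbitrary causal law, a non-negative kernel exists *if and only if* the genuine nonlinearity coefficient is non-negative and $p/\mu^2$ is integrable at vacuum. We characterize the laws whose kernel obeys *two-sided pointwise bounds* up to the boundary of its support, and we derive matching upper and lower Fourier bounds. For laws comparable to a polytrope, a lower bound on the adiabatic index gives a kernel, and this condition is sharp. Finally, the pressure conditions in the known convexity criteria are necessary as well as sufficient.

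## 1. Introduction

### 1.1 Perfect compressible fluids

**The current equations.** Consider the relativistic Euler equations in one space variable, with mass-energy density $\mu$, rapidity $v$ and pressure $p(\mu)$. We take the light speed equal to one; the parameter $\epsilon$ of [11] is restored by writing $\epsilon^2p$ for $p$. Put $h=\mu+p$ and $c=\sqrt{p'}$. The pair
$$F^0=\alpha\cosh v+\beta\sinh v,\qquad F^1=\alpha\sinh v+\beta\cosh v$$
is conserved by all smooth flows exactly when
$$h\,\alpha_\mu=\alpha+\beta_v,\qquad h\,\beta_\mu=c^2(\beta+\alpha_v).\tag{1.1}$$
Currents vanishing at vacuum are convolutions of a profile with a fundamental solution of (1.1), called the *weak kernel*.

**Main purpose.** Theorem 2.2 of Le Floch and LeFloch [11] constructs this kernel for *admissible* laws. These are $C^3$, asymptotically isothermal at large density, and satisfy near vacuum, for some $\gamma>1$ and $\kappa_0>0$,
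$$\mu^2p'/h^2=\kappa_0\mu^{\gamma-1}(1+r_-),\qquad r_-\to0,\qquad r_-',\ \mu r_-''\in L^1.\tag{1.2}$$
That theorem also gives Fourier upper bounds, a boundary profile in a local $L^2$ sense, and positivity under genuine nonlinearity. We ask which properties of the pressure these conclusions really require.

### 1.2 Main contributions

Existence and positivity need no model law at either end of the density range. Two-sided pointwise bounds follow from upper and lower bounds on the adiabatic index, which may oscillate. On the other hand, hyperbolicity and exact polytropic asymptotics do not by themselves produce a kernel.

The closest earlier results are the following.

- Polytropic kernels were used by DiPerna [7] and by Lions, Perthame and Tadmor [12]. Perturbations of a polytrope were treated by Chen and LeFloch [1, 2] and, for relativistic fluids, by Chen and Schrecker [3]. Fluid constructions up to and including [11] start from a model equation at vacuum.

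- We take the characteristic system (3.2) and the Hessian identities of Section 8 from [11]. System (3.2) describes Kac's telegraph process [9] with a variable rate, as in Kaplan [10]. Its beta-law solution for the rate $a/y$ is known; see Garra and Orsingher [8].

- In Sturm–Liouville theory, (2.1) below is Feller's entrance condition. Sousa, Guerra and Yakubovich [13] give the Volterra construction and the truncation used in Section 3. They also represent the modes as Fourier transforms of positive measures, under a further monotonicity hypothesis involving $A'/A$ that we do not need.

- Our counterexamples use the resonance mechanism of Colombini, De Giorgi and Spagnolo [4]. The threshold is analogous to that of Colombini, Del Santo and Kinoshita [5]. Prescribing a coefficient through the Prüfer angle is a familiar device in spectral theory.

### 1.3 Organization of this paper

Section 2 states the results. Section 3 introduces the Fourier modes, and Section 4 constructs the kernel. Sections 5 and 6 prove the pointwise and Fourier bounds. Section 7 treats oscillating pressure laws, and Section 8 treats convexity.

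## 2. Main results and applications

### 2.1 Equations of state

**Definition 2.1.** A pressure law is *causal* if $p\in C^0([0,\infty))\cap C^2((0,\infty))$, $p(0)=0$ and $0<p'<1$. A *weak kernel* is a $C^1$ curve $\mu\mapsto(\alpha,\beta)\in\mathcal S'(\mathbb R)^2$ that solves (1.1) for $\mu>0$ and satisfies $\alpha\to0$, $\beta\to0$, $\alpha_\mu\to\delta_0$ as $\mu\to0$.

All laws below are causal, so $\mu\le h\le2\mu$. We use the following notation.

- **Nonlinearity coefficients and adiabatic index.**
$$G_{\rm N}=hp''+2c^2(1-c^2),\qquad G_{\rm E}=hp''+2c^2(1-c)^2,\qquad \Gamma=1+\frac{\mu p''}{p'}.$$

- **Finite enthalpy.** This is the condition
$$\int_0^1\frac{p(\mu)}{\mu^2}\,d\mu<\infty.\tag{2.1}$$
It is equivalent to $\int_0^1c^2\,d\mu/\mu<\infty$ and implies $p/\mu\to0$. Under (2.1), set
$$H=\exp\int_0^\mu\frac{dp}{h},\qquad N=\frac hH,\qquad A=\frac{cN^2}{h}.$$
The particle density $N$ satisfies $N'=N/h$, $N\le\mu$ and $N/\mu\to1$ at vacuum. In particular $A\to0$ there.

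- **Acoustic distance and loss of nonlinearity.**
$$k(\mu)=\int_0^\mu\frac ch\,d\mu,\qquad \Lambda=\frac{G_{\rm N}}{4c^3},\qquad D(\mu)=\int_0^\mu\frac{[G_{\rm N}]_-}{2c^2h}\,d\mu.$$
Either integral may be infinite. If $k$ is finite, then (2.1) holds.

Let $y$ be a primitive of $c/h$, with $y=k(\mu)$ when $k$ is finite. *We regard $A$ and $\Lambda$ as functions of $y$.* Differentiation gives
$$(\log A)_y=2\Lambda,\qquad 4c\Lambda=\frac h\mu(\Gamma-1)+2(1-c^2).\tag{2.2}$$
Thus $D$ is the total decrease of $\log A$.

Suppose that $1<\gamma_-\le\Gamma\le\gamma_+<\infty$ near vacuum. Integrating $\mu c'/c=(\Gamma-1)/2$ gives $k\asymp c$, hence $k\Lambda\asymp1$ there. If $\Gamma\to\gamma\in(1,\infty)$, then $k/c\to2/(\gamma-1)$ and
$$k\Lambda\to a:=\lambda+1,\qquad \lambda:=\frac{3-\gamma}{2(\gamma-1)}.\tag{2.3}$$

### 2.2 Main results

**Theorem 2.2 (Existence and positivity of the kernel).** *Let $p$ be any causal law.*

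- *If a weak kernel exists, then (2.1) holds and the kernel is unique.*
- *If (2.1) holds and $D$ is finite, then the weak kernel exists. Its components are integrable functions supported in $|v|\le k(\mu)$, and*
$$\|c\alpha+\beta\|_{L^1}+\|c\alpha-\beta\|_{L^1}\le2cNe^{D}.\tag{2.4}$$
*If $k$ is also finite, they are continuous in the open cone $|v|<k(\mu)$.*
- *A weak kernel with $c\alpha\pm\beta\ge0$ exists if and only if (2.1) holds and $G_{\rm N}\ge0$. If moreover $G_{\rm N}>0$, then $|\beta|<c\alpha$ almost everywhere in the cone, so the current is future timelike there.*

**Theorem 2.3 (Two-sided pointwise bounds).** *Let $k$ and $D$ be finite, fix $\mu_1>0$, and put $q=(k-|v|)/2$.*

- *The bounds*
$$c\alpha\pm\beta\asymp\frac{cN}{k\pm v}\sqrt{\frac{A(q)}{A(k)}}\qquad(0<\mu\le\mu_1,\ |v|<k)\tag{2.5}$$
*hold if and only if $k\Lambda\asymp1$ on $(0,\mu_1]$.*
- *Assume only that $\Gamma\to\gamma\in(1,\infty)$ at vacuum. Then, as $q/k\to0$ and uniformly for $\mu\le\mu_1$,*
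$$\alpha\sim\frac{1}{2\,\mathrm B(a,a)}\,\frac Nq\sqrt{\frac{A(q)}{A(k)}},\qquad \frac{\beta}{c\alpha}+\operatorname{sgn}v\to0,\tag{2.6}$$
*where $\mathrm B$ is the Beta function.*

**Theorem 2.4 (Two-sided Fourier bounds).** *Let $k$ and $D$ be finite, and fix $\mu_1>0$.*

- *If $p\in C^3$ and $\int_y^{k(\mu_1)}|\Lambda_y|\le K/y$ for all $0<y<k(\mu_1)$, then*
$$|\widehat\alpha|+\frac{|\widehat\beta|}{c}\asymp N\sqrt{\frac{A(\min\{k,1/|\xi|\})}{A(k)}}\qquad(0<\mu\le\mu_1,\ \xi\in\mathbb R).\tag{2.7}$$
- *Assume only that $\Gamma\to\gamma\in(1,\infty)$. Then $|\widehat\alpha|+|\widehat\beta|=|\xi|^{-\lambda-1+o(1)}$ as $|\xi|\to\infty$, at every positive density. Hence $(\alpha,\beta)$ belongs to $H^\ell$ for $\ell<\lambda+\frac12$, and does not for $\ell>\lambda+\frac12$.*
- *If $p\in C^3$ satisfies (1.2) and $\sup D<\infty$, then, for all $\mu>0$ and $\xi\in\mathbb R$,*
$$|\widehat\alpha|+|\widehat\beta|\le C\,N(\mu)\bigl(1+\min\{k,1\}|\xi|\bigr)^{-\lambda-1}.\tag{2.8}$$
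*Both the weight $N$ and the exponent are optimal.*

**Theorem 2.5 (The threshold for existence).** *Let $\gamma>1$.*

- *If $p'\asymp\mu^{\gamma-1}$ and $\Gamma$ is bounded below near vacuum, then the weak kernel exists and is supported in $|v|\le k$.*
- *Let $\omega(\mu)\to\infty$ as $\mu\to0$, however slowly. There is a causal law, smooth for $\mu>0$, with $p'\sim\kappa_0\mu^{\gamma-1}$ for some $\kappa_0>0$ and $|\Gamma|\le\omega$ near vacuum, that has no weak kernel.*
- *There is a causal law, smooth for $\mu>0$, with $p'\sim\kappa_0\mu^{\gamma-1}$ and $G_{\rm N}>0$, for which $|\widehat\alpha|+|\widehat\beta|$ is not $O(|\xi|^{-\ell})$ for any $\ell>0$, at any density.*

*Both examples can be taken affine at large density.*

For the last theorem, consider the conservative variables
$$Z_{\rm N}=(h\cosh^2v-p,\ h\sinh v\cosh v),\qquad Z_{\rm E}=(N\cosh v,\ h\sinh v\cosh v),$$
and the operators $\mathcal D_{\rm N}\vartheta=\vartheta''-\vartheta$ and $\mathcal D_{\rm E}\vartheta=\vartheta''-\tanh(s)\vartheta'$. Let $F_\vartheta$ be the current with components $(\alpha*\vartheta,\beta*\vartheta)$. Convexity means that the Hessian is non-negative at every non-vacuum state.

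**Theorem 2.6 (Exact range of the convexity criteria).** *Let $k$ and $D$ be finite. For $*\in\{\mathrm N,\mathrm E\}$, the following are equivalent.*

1. *$G_*\ge0$ at every density.*
2. *For every $\vartheta\in C^2(\mathbb R)$, the density $F^0_\vartheta$ is convex in $Z_*$ if and only if $\mathcal D_*\vartheta\ge0$.*
3. *The density $F^0_\vartheta$ is convex in $Z_*$ for all profiles $\vartheta(s)=e^{\kappa s}$ with $\kappa\ge1$.*

### 2.3 Applications

**Admissible laws.** An admissible law has $\Gamma\to\gamma$ at vacuum and $G_{\rm N}>0$ near both ends of the density range [11, Appendix C]. Hence $\sup D<\infty$, and (2.6) and (2.8) apply. Formula (2.6) makes the boundary profile of [11] pointwise for every $\gamma>1$; there it is pointwise only for $\gamma<3$. Estimate (2.8) replaces the large-density weight $\mu^{1/(1+k_\infty^2)+\delta}$ of [11], where $k_\infty=\lim_{\mu\to\infty} c$, by the exact weight $N$.

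**New pressure laws.** Every convex causal law has $G_{\rm N}>0$ and $G_{\rm E}>0$. Theorem 2.2 therefore covers convex laws equal near vacuum to $e^{-1/\mu}$, or to $\mu/\log^2\mu$. In the second case $k=\infty$. Bounds (2.5) and (2.7) cover smooth convex laws with $\Gamma=3+\sin\log\mu$ near vacuum. No behavior is prescribed at large density.

**Quasi-currents.** For flows with transverse momentum, [11] replaces $p$ by an effective law $p_\varpi(m)=p(\mu)$, where $m=\mu+\varpi N^2/(4h)$ and $\varpi\geq0$. With $\varsigma=\varpi N^2/(4h^2)\le\varpi/4$, the algebraic identities of [11, Section 6.1] read
$$m'=1+\varsigma(1-c^2),\qquad G_{\rm N}[p_\varpi]=(m')^{-3}(1+\varsigma)^2G_{\rm N}[p].$$
Thus $m\asymp\mu$, and $c$, $k$, $\Lambda$ change by positive factors that are bounded above and below. Condition (2.1), the finiteness of $k$ and $D$, the sign of $G_{\rm N}$ and the condition $k\Lambda\asymp1$ all pass to $p_\varpi$. So Theorem 2.2 and (2.5) extend to quasi-currents.

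**What is not proved.** We have sufficient conditions and a sharp threshold for kernels that may change sign, but no exact criterion. We also do not prove compensated compactness for the new laws.

## 3. The Fourier modes

### 3.1 Normalized variables

Assume (2.1), and put $U=\alpha/N$ and $V=-\beta/H$. Then (1.1) becomes
$$U_\mu=-N^{-2}V_v,\qquad V_\mu=-c^2H^{-2}U_v.\tag{3.1}$$
In terms of $R_\pm=\frac12(U\pm V/A)=(c\alpha\mp\beta)/(2cN)$, it reads
$$(\partial_y\pm\partial_v)R_\pm=\Lambda\,(R_\mp-R_\pm).\tag{3.2}$$

For $\xi\in\mathbb C$, define the *modes* $(\varphi,\psi)$ by
$$A\psi=\xi\int A\varphi\,dy,\qquad \varphi=1-\xi\int\psi\,dy,\tag{3.3}$$
with both integrals starting at vacuum. We have $A\,dy=H^{-2}dp\le dp$ and $dy/A=N^{-2}d\mu$. Moreover, $J(\mu)=\int_0^\mu pN^{-2}d\mu$ is finite by (2.1). The $n$-th Picard term for $\varphi$ is therefore at most $(|\xi|^2J)^n/n!$. The modes are entire in $\xi$, with $\varphi$ even and $\psi$ odd, and
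$$|\varphi-1|\le e^{|\xi|^2J}-1,\qquad |A\psi|\le|\xi|\,p\,\sup_{(0,\mu]}|\varphi|.\tag{3.4}$$
Starting the integrals at a density $\mu_0>0$ gives the *truncated modes*. They obey the same bounds and converge to $(\varphi,\psi)$ as $\mu_0\to0$, by dominated convergence in the Picard series.

The modes solve $\varphi_y=-\xi\psi$ and $\psi_y=\xi\varphi-2\Lambda\psi$. For real $\xi$, write any nonzero real solution as $r(\cos\theta,\sin\theta)$. Then
$$\theta_y=\xi-\Lambda\sin2\theta,\qquad(\log r)_y=-2\Lambda\sin^2\theta.\tag{3.5}$$
From $\mu'$ to $\mu$, this flow increases Euclidean norms by a factor at most $e^{D(\mu)-D(\mu')}$. In particular, it is a contraction wherever $\Lambda\ge0$. Truncation shows that the modes satisfy $r\le e^D$.

### 3.2 Identification of the kernel

**Lemma 3.1 (Vacuum normalization).** *If a weak kernel exists, then (2.1) holds and*
$$\widehat\alpha=N\varphi,\qquad\widehat\beta=icN\psi.\tag{3.6}$$
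*Conversely, assume (2.1) and suppose that $\sup_{\mu\le\mu_1}|\varphi|$ grows at most polynomially in real $\xi$, for every $\mu_1$. Then (3.6) defines a weak kernel.*

*Proof.* **1.** *Finite enthalpy.* A weak kernel satisfies $\alpha/\mu\to\delta_0$ and $\alpha_{\mu\mu}=c^2h^{-2}(\alpha_{vv}-\alpha)$. Choose a test function with $\phi''(0)-\phi(0)=1$. Then
$$\partial_\mu^2\langle\alpha,\phi\rangle=c^2\mu h^{-2}(1+o(1)).$$
Since $\partial_\mu\langle\alpha,\phi\rangle$ has a finite limit at vacuum, $c^2/\mu$ is integrable there.

**2.** *Uniqueness.* For $\zeta\in C_c^\infty(\mathbb R)$, let $(\widetilde U,\widetilde V)$ be the inverse Fourier transform of $\zeta\,(\widehat U-\varphi,\ \widehat V+iA\psi)$. This pair solves (3.1), tends to zero at vacuum, and has spectrum in a fixed compact set.

It is therefore reproduced by convolution with a fixed Schwartz function. By the Banach–Steinhaus theorem, it is bounded for $\mu\le\mu_1$ in some norm $\|f\|=\sup(1+|v|)^{-n}|f(v)|$. The same convolution gives $\|f_v\|\le C\|f\|$ for such functions.

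Let $M(\mu)=\sup_{(0,\mu]}\|\widetilde U\|$. Integrating (3.1) from vacuum gives $\|\widetilde V\|\le CpM$, and then $M\le C\int_0^\mu M\,dJ$. Hence $M=0$, which proves (3.6).

**3.** *The converse.* By (3.4), the functions $\widehat\beta=iHA\psi$ and $\partial_\mu\widehat\alpha=(N/h)\varphi-\xi A\psi/N$ have polynomial majorants for $\mu\le\mu_1$. They tend pointwise to $0$ and $1$ at vacuum. Dominated convergence gives the vacuum conditions and the $C^1$ dependence on $\mu$. ∎

### 3.3 Imaginary frequencies

For $\kappa>0$, set $\Phi=\varphi(\mu,i\kappa)$ and $\Psi=-i\psi(\mu,i\kappa)$. Both are positive, since their Picard series have positive terms.

**Lemma 3.2 (Recovery of the nonlinearity coefficient).** *Under (2.1), at every positive density,*
$$\Psi/\Phi\to1,\qquad\kappa\,(\Phi-\Psi)/\Phi\to\Lambda\qquad(\kappa\to\infty).$$

*Proof.* We have $\Phi_y=\kappa\Psi$ and $\Psi_y=\kappa\Phi-2\Lambda\Psi$. The ratio $\rho=(\Phi-\Psi)/(\Phi+\Psi)$ lies in $(-1,1)$ and solves $\rho_y=-2\kappa\rho+\Lambda(1-\rho^2)$. For a fixed small $t>0$,
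$$\rho(y)=e^{-2\kappa t}\rho(y-t)+\int_{y-t}^ye^{-2\kappa(y-s)}\Lambda\,(1-\rho^2)\,ds.$$
This first gives $\rho=O(1/\kappa)$ locally uniformly, and then $2\kappa\rho\to\Lambda$. Finally, $(\Phi-\Psi)/\Phi=2\rho/(1+\rho)$. ∎

## 4. The weak kernel in physical variables

*Proof of Theorem 2.2.* The first assertion is contained in Lemma 3.1. In Steps 1 to 3 we assume (2.1) and $D<\infty$.

**1.** *Construction.* Fix $\mu_0>0$ and $y_0=y(\mu_0)$. By (2.2), system (3.2) is equivalent to
$$(\partial_y\pm\partial_v)(\sqrt A\,R_\pm)=\Lambda\sqrt A\,R_\mp.\tag{4.1}$$
Prescribe $R_\pm(y_0)=\frac12\delta_0$ and integrate along characteristics. The iteration converges in total variation to the *truncated kernel*. This is supported in $|v|\le y-y_0$, is non-negative as long as $\Lambda\ge0$, and satisfies
$$\|R_+\|+\|R_-\|\le\exp\int_{y_0}^y(|\Lambda|-\Lambda)\le e^D.$$
Its Fourier transforms are $\frac12(\varphi\mp i\psi)$, computed with the truncated modes. As $\mu_0\to0$, it therefore converges weakly to measures with the same bound and sign, supported in $|v|\le k$. Since $|\varphi|\le e^D$, Lemma 3.1 shows that the limit is the weak kernel.

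**2.** *Regularity.* Put $\sigma=(y-y_0+v)/2$ and $\tau=(y-y_0-v)/2$. The solution with data $(R_+,R_-)=(\delta_0,0)$ at $y_0$ equals
$$\sqrt{A(y_0)/A(y)}\,\bigl(\delta_{v=y-y_0}+f,\ g\bigr),$$
where $f$ and $g$ vanish outside the quadrant $\sigma,\tau\ge0$ and solve, inside it,
$$f=\int_0^\sigma\Lambda g\,d\sigma',\qquad g=\tfrac12\Lambda(y_0+\sigma)+\int_0^\tau\Lambda f\,d\tau'.$$
Iteration shows that $f$ and $g$ are continuous on the closed quadrant, and positive in its interior when $\Lambda>0$. Reflection handles the data $(0,\delta_0)$.

Consequently, $R_\pm(y)$ is a translate of $\sqrt{A(y_0)/A(y)}\,R_\pm(y_0)$, plus convolutions of $R_+(y_0)$ and $R_-(y_0)$ with bounded functions. Its singular part has mass at most $e^D\sqrt{A(y_0)/A(y)}$, which tends to zero with $\mu_0$. Thus $R_\pm\in L^1$, and (2.4) follows.

If $k$ is finite, the translate vanishes for $|v|<y-2y_0$, and the convolutions are jointly continuous there. Letting $y_0\to0$ gives continuity in the open cone.

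**3.** *Strict positivity.* Suppose that $\Lambda>0$ and $|v|<k(\mu)$. Since $U(y_0)\to\delta_0$, the non-negative function $U(y_0)$ has positive mass in $\{s:|v-s|<y-y_0\}$ when $\mu_0$ is small. This remains true when $k=\infty$. The convolution terms of Step 2 are then continuous and positive near $v$, so $R_\pm>0$ almost everywhere near $v$.

**4.** *Necessity of the sign.* Suppose that a weak kernel satisfies $R_-\ge0$ at some density. By Lemma 3.1, this positive measure has the entire Fourier transform $\frac12(\varphi+i\psi)$. It is therefore finite, and its exponential moments are given by analytic continuation:
$$0\le\int e^{\kappa v}\,dR_-=\tfrac12(\Phi-\Psi).$$
Lemma 3.2 gives $\Lambda\ge0$ at that density. ∎

## 5. Pointwise bounds

### 5.1 Identities along characteristics

From now on, $y=k(\mu)$, $\sigma=(y+v)/2$ and $\tau=(y-v)/2$. Put
$$f=\sqrt A\,R_+,\qquad g=\sqrt A\,R_-,\qquad P=\int_{-\infty}^vU\,dv'.$$
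The parity of the modes gives $g(\sigma,\tau)=f(\tau,\sigma)$ and $P(\tau,\tau)=\frac12$.

On $\{y>0\}$, these functions are locally integrable and satisfy $f_\sigma=\Lambda g$ and $P_\sigma=2R_-$. They vanish for $\sigma<0$. Hence, for almost every $\tau>0$,
$$f(\sigma,\tau)=\int_0^\sigma\Lambda g\,d\sigma',\qquad P(\sigma,\tau)=2\int_0^\sigma R_-\,d\sigma',\tag{5.1}$$
where $\Lambda$ is evaluated at $\sigma'+\tau$. By symmetry, for almost every $\sigma$ and $\tau$ respectively,
$$g(\sigma,\tau)=\int_0^\tau\Lambda f\,d\tau',\qquad\int_0^\tau R_-(\sigma',\tau)\,d\sigma'=\int_0^\tau R_+(\tau,\tau')\,d\tau'=\frac14.\tag{5.2}$$
Inequalities derived from these identities extend to the whole open cone by continuity.

### 5.2 Proof of Theorem 2.3

Write $y_1=k(\mu_1)$, and work in $\sigma+\tau\le y_1$.

**1.** *Upper bounds.* Assume that $|\Lambda|\le K/y$ on $(0,y_1]$ and that $\Lambda\ge0$ on $(0,y_*]$. Then $A(2y)\le4^KA(y)$, and $R_\pm\ge0$ for $y\le y_*$. Fix $\tau\le y_*/2$. By (5.1) and (5.2),
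$$\tfrac14\min_{[\tau,2\tau]}\Lambda\sqrt A\le f(\tau,\tau)\le\tfrac14\max_{[\tau,2\tau]}\Lambda\sqrt A.\tag{5.3}$$

For $\sigma\ge\tau$, let $M(\sigma)=\int_0^\tau|f(\sigma,\tau')|\,d\tau'$. From (5.2) we obtain $M(\tau)\le\frac14\sqrt{A(2\tau)}$ and $|g(\sigma,\tau')|\le KM(\sigma)/\sigma$ for $\tau'\le\tau$. The equation $f_\sigma=\Lambda g$ then gives
$$M(\sigma)\le M(\tau)+K^2\tau\int_\tau^\sigma\frac{M(s)}{s^2}\,ds.$$
By Gronwall's lemma, $M(\sigma)\le e^{K^2}M(\tau)$. Therefore, for $\tau\le\sigma'\le\sigma$,
$$|g(\sigma,\tau)|\le\frac{C\sqrt{A(\tau)}}{\sigma},\qquad|f(\sigma,\tau)-f(\sigma',\tau)|\le\frac{C\sqrt{A(\tau)}}{\sigma'}.\tag{5.4}$$

**2.** *Lower bounds.* Suppose that $y\Lambda\asymp1$ on $(0,y_1]$, so that we may take $y_*=y_1$. Then $f$ is non-decreasing in $\sigma$. With (5.3) and (5.4), this gives $f\asymp\sqrt{A(\tau)}/\tau$ for $\tau\le\sigma$. Restricting the first integral in (5.2) to $[\tau/2,\tau]$, and using (5.4), gives $g\asymp\sqrt{A(\tau)}/\sigma$. These two estimates and their reflections are (2.5).

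**3.** *The converse.* Assume (2.5), so that $f>0$. By (5.2) and the continuity of $\Lambda$, for almost every $\sigma<y_1$,
$$\sigma\Lambda(\sigma)=\lim_{\tau\to0}\frac{\sigma\,g(\sigma,\tau)}{\int_0^\tau f(\sigma,\tau')\,d\tau'}\asymp\liminf_{\tau\to0}\frac{\sqrt{A(\tau)}}{\int_0^\tau\sqrt{A(t)}\,dt/t}.$$
The right-hand side does not depend on $\sigma$. It is finite because $\Lambda$ is finite. It is nonzero because $A$, which vanishes at vacuum, is not constant. Hence $y\Lambda\asymp1$.

**4.** *The boundary profile.* Suppose that $\Gamma\to\gamma$. By (2.3), Step 1 applies for small $y_*$. As $t\to0$,
$$\Lambda^t(y):=t\Lambda(ty)\to a/y,\qquad A^t(y):=A(ty)/A(t)\to y^{2a}$$
locally uniformly. For the limiting coefficient, substitution in (4.1) gives the solution
$$R^0_+=C_a\frac{\sigma^a\tau^{a-1}}{y^{2a}},\qquad R^0_-=C_a\frac{\sigma^{a-1}\tau^{a}}{y^{2a}},\qquad C_a=\frac1{2\,\mathrm B(a,a)}.$$
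Each component has mass $\frac12$.

We claim that the rescaled modes $(\varphi,\psi)(ty,\xi/t)$ converge to the modes of this solution. On any bounded interval, $A^t$ is non-decreasing for small $t$. So (3.3) and $r\le1$ place the rescaled modes within $2|\xi|y_0$ of $(1,0)$ at $y=y_0$. The limiting modes satisfy the same bound, by their mass and support. On $[y_0,y]$ the flows converge and are contractions. Letting $t\to0$ and then $y_0\to0$ proves the claim.

By Lévy's continuity theorem, $P^t(\sigma,\tau):=P(t\sigma,t\tau)$ converges pointwise to the distribution function $P^0$ of $R_+^0+R_-^0$. These functions are monotone in $\sigma$. Hence (5.1) gives, for fixed $T\ge1$,
$$\frac{t\,f(Tt,t)}{\sqrt{A(t)}}=\frac12\int_0^T\bigl(\Lambda^t\sqrt{A^t}\bigr)(s+1)\,d_sP^t(s,1)\longrightarrow C_a\Bigl(\frac T{T+1}\Bigr)^a.$$
By (5.4), replacing $Tt$ with any larger $\sigma$ changes the left-hand side by at most $C/T$. Thus $\tau f/\sqrt{A(\tau)}\to C_a$ as $\tau/\sigma\to0$, and (5.4) also gives $g/f\to0$. This is (2.6) for $v>0$. Reflection gives the other boundary. ∎

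## 6. Fourier estimates

By (3.6), $|\widehat\alpha|+|\widehat\beta|/c\asymp Nr$. We may take $\xi>0$.

**Lemma 6.1 (A corrected energy).** *If $L\in C^1([y_0,y])$ satisfies $|L|\le\xi/2$, then*
$$\Bigl|\log\frac{(Ar^2)(y)}{(Ar^2)(y_0)}\Bigr|\le\log3+4\int_{y_0}^y|\Lambda-L|+\frac2\xi\int_{y_0}^y|L_y|.$$

*Proof.* From (2.2) and (3.5),
$$(Ar^2)_y=2\Lambda Ar^2\cos2\theta,\qquad(Ar^2\sin2\theta)_y=2\xi Ar^2\cos2\theta.$$
The quantity $E=Ar^2(1-\xi^{-1}L\sin2\theta)$ lies between $\frac12Ar^2$ and $\frac32Ar^2$. Its derivative is
$$E_y=Ar^2\bigl(2(\Lambda-L)\cos2\theta-\xi^{-1}L_y\sin2\theta\bigr).$$
Integrating $|E_y|/E$ gives the result. ∎

*Proof of Theorem 2.4.* **1.** *Low frequencies.* Each set of hypotheses gives $|\Lambda|\le K'/y$ on $(0,k(\mu_1)]$ for some $K'$. We have $r\le e^D$ and $|\varphi_y|\le\xi e^D$, so $r\ge\frac12$ when $\xi y\le\frac12e^{-D(\mu_1)}$. Also $|(\log r)_y|\le2K'/y$. Hence $r\asymp1$ on $\{\xi y\le T\}$ for every fixed $T$. Similarly, $A(y)\asymp A(y')$ whenever $y\asymp y'$.

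**2.** *High frequencies.* For the first assertion, apply Lemma 6.1 with $L=\Lambda$, $y_0=T/\xi$ and $T=2K'+1$. It gives $Ar^2\asymp A(1/\xi)$ for $y\ge y_0$. Together with Step 1, this is (2.7).

For the second, take $L=a/y$ and $y_0=2a/\xi$. By (2.3), $\int_{y_0}^y|\Lambda-L|=o(\log\xi)$ and $A(y_0)=\xi^{-2a+o(1)}$. Hence $r=\xi^{-a+o(1)}$, and the Sobolev statements follow.

**3.** *Laws satisfying (1.2).* Logarithmic differentiation gives
$$\Gamma=\gamma+\frac{\mu r_-'}{1+r_-}+2\,\frac{p'-p/\mu}{1+p/\mu}.$$
The function $\mu r_-'$ has bounded variation. It tends to zero because $r_-'\in L^1$. Thus $\Gamma\to\gamma$, so $p'$ and $p/\mu$ are monotone near vacuum and $\Gamma$ has bounded variation there.

By (2.2), the variation of $\Lambda$ on $[y,k(\mu_1)]$ is at most $C/c\le C'/y$. Moreover, $A\asymp y^{2a}$. So (2.7) gives $r\asymp(1+k\xi)^{-a}$ for $\mu\le\mu_1$, and the exponent is optimal.

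For $\mu\ge\mu_1$, (3.5) gives $r(\mu,\xi)\le e^{\sup D}r(\mu_1,\xi)$, which completes the proof of (2.8). The weight is optimal because $\widehat\alpha(\mu,0)=N$. ∎

## 7. Oscillating pressure laws

### 7.1 A lower bound on the adiabatic index

We prove the first assertion of Theorem 2.5. Put $\mu_\xi=(1+|\xi|)^{-2/(\gamma-1)}$. We have $J\asymp\mu^{\gamma-1}$ and $p/A\asymp\mu^{(\gamma-1)/2}$ near vacuum. So (3.4) bounds $r$ by a constant for $\mu\le\mu_\xi$.

The lower bound on $\Gamma$ gives $d\log A/d\mu\ge-K/\mu$ on $(0,\mu_1]$. By (3.5), $r\le C\mu_\xi^{-K}$ on this interval. This bound is polynomial in $\xi$, and it holds uniformly for the truncated modes. Lemma 3.1 gives the kernel. It is the limit in $\mathcal S'$ of the truncated kernels, so it is supported in $|v|\le k$.

### 7.2 Construction of the counterexamples

Let $a=\lambda+1>\frac12$. We first construct $\Lambda$ on $(0,1]$ and then recover the pressure.

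**1.** *Requirements on the coefficient.* The function $\Lambda$ will be smooth and equal to $a/y$ outside disjoint intervals $I_j=[T_j/\xi_j,y_j]$, $j\ge1$, accumulating at zero. We require
$$\Bigl|\int_I(\Lambda-a/y)\,dy\Bigr|\le2^{-j}\qquad\text{for every interval }I\subset I_j.\tag{7.1}$$
Then $A=\exp(-2\int_y^1\Lambda)$ satisfies $e^{-2}\le Ay^{-2a}\le e^2$, and $Ay^{-2a}$ has a positive limit at zero. In particular, $A(t)\le e^4A(y)$ for $t\le y$. From (3.3),
$$|\varphi-1|+|\psi|\le\exp(e^4|\xi|y)-1\qquad(\xi\in\mathbb C).\tag{7.2}$$

**2.** *The resonant intervals.* Let $u_j$ be a smooth $\pi$-periodic function with mean zero. Let $s_j$ be the mean of $(1+u_j(\theta))\sin^2\theta$. Suppose that $I_1,\dots,I_{j-1}$ and $y_j$ are fixed, and keep $\Lambda=a/y$ below $I_j$ for the moment.

Choose a smooth cutoff $0\le\zeta\le1$ of total variation $2$, supported inside $I_j$ and equal to one on $[2T_j/\xi_j,y_j/2]$. On $I_j$, set
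$$\Lambda=\frac ay\bigl(1+\zeta(y)\,u_j(\theta)\bigr),$$
where $\theta$ is the angle of the mode of frequency $\xi_j$. More precisely, we insert this expression in the first equation of (3.5) and solve the resulting equation for $\theta$.

Let $w$ be smooth and $\pi$-periodic with mean zero, and let $W'=w$. Then
$$\xi_j\,w(\theta)=\partial_y\bigl(W(\theta)\bigr)+w(\theta)\Lambda\sin2\theta.$$
Integration by parts gives
$$\Bigl|\int_I w(\theta)\,\frac{dy}y\Bigr|+\Bigl|\int_I\zeta\,w(\theta)\,\frac{dy}y\Bigr|\le\frac{C(a,u_j,w)}{T_j}\qquad(I\subset I_j).$$
Taking $w=u_j$, we fix $T_j$ so large that (7.1) holds whatever the value of $\xi_j$.

Next, apply the same estimate to the mean-free parts of $\sin^2\theta$ and $u_j\sin^2\theta$. By (3.5), $\log r$ changes across $I_j$ by $-2as_j\log\xi_j+O(1)$. The value of $r$ at $T_j/\xi_j$ is independent of $\xi_j$, by scaling. The change of $\log r$ on $[y_j,1]$ is bounded independently of $\xi_j$. We may therefore fix $\xi_j\ge j$ so large that $r(1,\xi_j)\ge2\xi_j^{-2as_j-1/j}$.

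All later modifications take place in $(0,y_{j+1}]$. By (7.2), they change the mode of frequency $\xi_j$ at $y_{j+1}$ by $O(\xi_jy_{j+1})$. The flow is a contraction on $[y_{j+1},T_j/\xi_j]$ and is a fixed linear map afterwards. Choosing $y_{j+1}$ small enough, we obtain for the final coefficient
$$r(1,\xi_j)\ge\xi_j^{-2as_j-1/j}\qquad(j\ge1).\tag{7.3}$$

**3.** *Recovery of the pressure.* Solve $c_y=2\Lambda c-1+c^2$ backward from $c(y_*)=0$. Equivalently,
$$c(y)=A(y)\int_y^{y_*}\frac{1-c^2}{A}\,dt.$$
Since $2a>1$, we have $A(y)\int_y^{y_*}dt/A\le Cy$. For small $y_*$, the solution therefore stays in $(0,\frac12)$ on $(0,y_*)$, and $c\sim y/(2a-1)$ at zero.

Choose $N>0$ with $N_y=N/c$, and set
$$H=\exp\int_0^yc,\qquad\mu=\int_0^yH\,dN,\qquad p=\int_0^yN\,dH.$$
Then $h=NH$, $dp/d\mu=c^2$ and $dy/d\mu=c/h$. Moreover, $(\log(cN/H))_y=2\Lambda$. This law thus has the prescribed coefficient $\Lambda$, and $cN/H$ is a constant multiple of $A$. It follows that $\mu\sim\mathrm{const}\cdot y^{2a-1}$ and $p'\sim\kappa_0\mu^{\gamma-1}$.

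At small $y$ outside the intervals $I_j$, we have $c_y>0$. From one such point onward, continue $p'$ smoothly as a non-decreasing function that is eventually a constant below one. Then $G_{\rm N}>0$ on the continued part. By (3.5), inequality (7.3) holds at every positive density, up to a factor independent of $j$.

**4.** *A law without a kernel.* Take $u_j=j\cos2\theta$, so that $s_j=\frac12-\frac j4$. Then $r(\mu,\xi_j)$ grows faster than every power of $\xi_j$.

By (2.2), $|\Gamma|\le Cj$ on $I_j$, and $\Gamma$ is bounded near vacuum outside these intervals. Choose each $y_j$ so small that $\omega(\mu)\ge j^2$ for $\mu\le y_j^{a-1/2}$. Then $|\Gamma|\le\omega$ near vacuum.

Suppose that a weak kernel exists, and fix a small density. For $\phi\in C_c^\infty$, the convolution $\varphi*\phi=\widehat U*\phi$ has polynomial growth on $\mathbb R$. By (7.2), it is entire, of exponential type bounded independently of $\phi$. The Phragmén–Lindelöf and Paley–Wiener theorems place the support of its inverse transform in a fixed interval.

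Since $\phi$ is arbitrary, $U$ has compact support, and so $\varphi$ has polynomial growth. The same argument applies to $\psi$. This contradicts (7.3).

**5.** *A positive kernel without a decay rate.* Take $u_j>-1$, with $1+u_j$ so concentrated near $\pi\mathbb Z$ that $s_j\le1/j$. Then $\Lambda>0$, and (7.3) gives $r(\mu,\xi_j)\ge C(\mu)^{-1}\xi_j^{-(2a+1)/j}$. This excludes every power decay and completes the proof of Theorem 2.5. ∎

## 8. Convexity criteria

### 8.1 The Hessians

In this section, $(\alpha,\beta)$ denotes a $C^2$ solution of (1.1). Convolving the weak or truncated kernel with a $C^2$ profile gives such a solution: rapidity derivatives fall on the profile, and (1.1) supplies the density derivatives. Define
$$B=\beta_{vv}-\beta,\qquad S_{\rm N}=\alpha_{vv}-\alpha,\qquad S_{\rm E}=(\partial_v-\tanh v)(\alpha_v+\beta),\qquad Q^\pm_*=cS_*\pm B.$$
We use the following identity from [11, Section 12.3]. It is a pointwise consequence of (1.1) and the chain rule, and it involves no asymptotic assumption:
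$$D^2_{Z_*}F^0[dZ_*,dZ_*]=\sum_\pm\frac{\cosh v\pm c\sinh v}{2c}\,Q_*^\pm\,(dy\pm dv)^2.$$
Convexity in $Z_*$ is therefore equivalent to $Q_*^\pm\ge0$.

We also recall the system for $Q^\pm_{\rm E}$. Since $(\partial_v+\tanh v)(\partial_v-\tanh v)=\partial_v^2-1$, equations (1.1) give
$$B_y=c(\partial_v+\tanh v)S_{\rm E},\qquad c\,\partial_yS_{\rm E}=(1+c^2)S_{\rm E}+(\partial_v-\tanh v)B.$$
With $c_y=2\Lambda c-1+c^2$, we obtain, in the sense of distributions,
$$(\partial_y\mp\partial_v)Q_{\rm E}^\pm=(\Lambda+c)Q_{\rm E}^\pm+(\Lambda+c\pm\tanh v)Q_{\rm E}^\mp.\tag{8.1}$$
Note that $G_{\rm E}=4c^3(\Lambda+c-1)$.

### 8.2 Proof of Theorem 2.6

**1.** *The profile condition is necessary.* The function $U$ has mass one, bounded $L^1$ norm and shrinking support. Hence $\partial_v^j\alpha/N\to\vartheta^{(j)}$ at vacuum for $j\le2$. By (3.1), both $\beta$ and $\beta_v$ are $O(p)=o(N)$, locally uniformly in $v$. Thus $S_*/N\to\mathcal D_*\vartheta$. Convexity gives $S_*\ge0$, and so $\mathcal D_*\vartheta\ge0$.

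**2.** *Sufficiency when $G_*\ge0$.* For $*=\mathrm N$, we have $Q^\pm_{\rm N}=2cN\,R_\mp*\mathcal D_{\rm N}\vartheta$. This is non-negative by Theorem 2.2.

For $*=\mathrm E$, first use the kernel truncated at $\mu_0$. The corresponding current equals $(N\vartheta,0)$ at $\mu_0$, so there
$$Q^\pm_{\rm E}=cN\,\mathcal D_{\rm E}\vartheta\ge0.$$
The off-diagonal coefficients in (8.1) are non-negative, because $\Lambda+c\ge1$. Iteration along characteristics preserves $Q^\pm_{\rm E}\ge0$. As $\mu_0\to0$, the truncated kernels converge weakly with supports in a common compact set, so $Q_{\rm E}^\pm$ converges pointwise.

Together with Step 1, this proves that statement 1 implies statement 2. Statement 2 implies statement 3, since $\mathcal D_*e^{\kappa s}\ge0$ for $\kappa\ge1$.

**3.** *The pressure condition is necessary.* The profile $e^{\kappa s}$ gives $\alpha=N\Phi e^{\kappa v}$ and $\beta=cN\Psi e^{\kappa v}$. Therefore
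$$\frac{Q^-_{\rm N}}{cNe^{\kappa v}}=(\kappa^2-1)(\Phi-\Psi),\qquad\lim_{v\to+\infty}\frac{Q^-_{\rm E}}{cNe^{\kappa v}}=(\kappa-1)\bigl(\kappa(\Phi-\Psi)-(1-c)\Psi\bigr).$$
Under statement 3, the relevant expression is non-negative for every $\kappa>1$. Letting $\kappa\to\infty$ and using Lemma 3.2 gives $\Lambda\ge0$ in the first case and $\Lambda\ge1-c$ in the second. These are the inequalities $G_{\rm N}\ge0$ and $G_{\rm E}\ge0$. ∎
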